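\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Example}[Theorem]{Example}
\DeclareMathOperator{\height}{height}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\trdeg}{trdeg}
\newcommand{\Dc}{\mathcal D}
\newcommand{\eps}{\varepsilon}
\numberwithin{equation}{section}

\begin{document}

\title{The primality problem for determinantal facet ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the minimal primes of the determinantal facet ideal $J_\Delta$ of every closed simplicial complex, and prove the primality criterion conjectured by Ene, Herzog, Hibi and Mohammadi. The resulting domains are strongly $F$-regular in positive characteristic and have rational singularities in characteristic zero. We classify all sets of maximal minors of a generic $3\times n$-matrix which generate a prime ideal. Finally we show that, for arbitrary complexes, the properties of $J_\Delta$ of being prime, radical and Cohen--Macaulay depend on the characteristic and are coNP-hard to decide.
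\end{abstract}

\maketitle

\section*{Introduction}

Let $S=K[X]$ be the polynomial ring over a field $K$ in the entries of a generic $m\times n$-matrix $X$. By Hochster and Eagon \cite{HE}, the maximal minors of $X$ generate a Cohen--Macaulay prime ideal of height $n-m+1$; see also \cite{BV}. Much less is known about ideals generated by only some of these minors. For $m=2$ they are the binomial edge ideals of \cite{HHH}, which are radical and whose minimal primes can be read off from a graph. Throughout this paper $m\geq 3$.

Ene, Herzog, Hibi and Mohammadi \cite{EHHM} encode a set of maximal minors by a pure $(m-1)$-dimensional simplicial complex $\Delta$ on $[n]$. Write $X_A$ for the submatrix with columns $A$, and $\mu_F=\det X_F$. The \emph{determinantal facet ideal} $J_\Delta$ is generated by the $\mu_F$, where $F$ runs through the facets of $\Delta$. They ask when such an ideal is prime, radical or Cohen--Macaulay, and what its primary decomposition is.

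Call a set of at least $m$ vertices \emph{complete} if all its $m$-subsets are facets. The maximal complete sets $H_1,\dots,H_r$ are the \emph{cliques} of $\Delta$. We put
\[
h_i=|H_i|-m+1,\qquad N=h_1+\dots+h_r .
\]
The complex is \emph{closed} if $F\cup G$ is complete whenever two facets $F=\{a_1<\dots<a_m\}$ and $G=\{b_1<\dots<b_m\}$ satisfy $a_j=b_j$ for some $j$. By \cite[Theorem 2.2]{EHHM}, a closed complex for which $J_\Delta$ is prime has the following property:
\begin{equation}\tag{I}\label{I}
\text{for $2\leq t\leq m$, any $t$ distinct cliques share at most $m-t$ vertices.}
\end{equation}
The converse is conjectured in \cite{EHHM} and proved there in special cases.

Minimal primes were known for particular closed complexes. Ho\c{s}ten and Sullivant \cite{HS} treat adjacent maximal minors, and Mohammadi and Rauh \cite{MR} treat block adjacent complexes and certain unions of them. Benedetti, Seccia and Varbaro \cite{BSV} prove radicality and $F$-purity for the larger class of semi-closed complexes. The zero sets of more general ideals $J_\Delta$ have been studied by means of matroids in \cite{CGMM,LM,Liw}.

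In Section 1 we give the prime decomposition of $J_\Delta$ for every closed complex (Theorem \ref{decomposition}). The minimal primes are indexed by combinatorial objects which we call admissible cuts, and each has an explicit birational parametrization.

In Section 2 we prove the conjecture: for closed $\Delta$, the ideal $J_\Delta$ is prime if and only if \eqref{I} holds (Theorem \ref{conjecture}). In that case $S/J_\Delta$ is normal. It is even strongly $F$-regular in positive characteristic, and it has rational singularities in characteristic zero (Theorem \ref{Fregular}).

In Section 3 we drop the closedness assumption. Theorem \ref{density} gives a necessary and a sufficient condition for primality, which coincide when no vertex lies in three cliques. This leads to a complete classification for $m=3$ (Corollary \ref{three}). The answer is Laman's sparsity condition from plane rigidity theory.

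Section 4 shows that no characteristic-free criterion covers all complexes. Theorem \ref{reduction} translates the height of a determinantal hypergraph ideal into properties of a determinantal facet ideal. We obtain a set of maximal minors whose ideal is a prime complete intersection in every characteristic except $2$, where it is neither radical nor Cohen--Macaulay. We also deduce that all three properties are coNP-hard to decide.

\section{Minimal primes of closed determinantal facet ideals}

In this section and the next, $\Delta$ is closed. Then the $\mu_F$ form a Gr\"obner basis with squarefree initial terms, and $J_\Delta$ is a radical Cohen--Macaulay ideal of height $N$; see \cite[Theorem 1.1 and Corollary 1.3]{EHHM} and \cite[Section 2]{MR}. In particular, all its minimal primes have height $N$.

A \emph{cell} is a pair $(j,v)\in[m]\times[n]$. The \emph{diagonal} of a facet $\{a_1<\dots<a_m\}$ consists of the cells $(j,a_j)$. A \emph{window} of a clique is a set of $m$ consecutive elements of that clique. Thus $H_i$ has $h_i$ windows. Each cell on the diagonal of a facet in $H_i$ lies on the diagonal of a window of $H_i$.

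The following consequence of closedness is noted in \cite{EHHM}. We include a proof.

\begin{Lemma}\label{disjoint}
The diagonals of the $N$ windows are pairwise disjoint.
\end{Lemma}

\begin{proof}
This is clear for windows of one clique. By closedness it suffices to show that each facet lies in only one clique.

Let $F$ be a facet, and let $v<w$ be vertices outside $F$ such that $F\cup\{v\}$ and $F\cup\{w\}$ are complete. We claim that $U=F\cup\{v,w\}$ is complete. Choose $f_1<f_2<f_3$ in $F$. Let $(a,b,c)$ be $(f_2,f_3,f_1)$ if $f_2<v$, $(f_1,f_3,f_2)$ if $v<f_2<w$, and $(f_1,f_2,f_3)$ if $w<f_2$. The facets $U\setminus\{w,a\}$ and $U\setminus\{v,b\}$ have union $U$ and contain $c$ in the same position. This proves the claim.

Now suppose that $F$ lies in two cliques $H\neq H'$, and let $w\in H'\setminus H$. Starting from $F$ and exchanging one vertex at a time, we see from the claim that $G\cup\{w\}$ is complete for every $m$-subset $G$ of $H$. So $H\cup\{w\}$ is complete, a contradiction.
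\end{proof}

For $d\in\{0,\dots,m\}^n$ set $\Phi(d)=\{(j,v): j>d_v\}$. We call $d$ a \emph{cut} if $\Phi(d)$ consists of exactly one cell from the diagonal of each window. The \emph{standard cut} $d^0$ is obtained by taking the last cell of each window.

Let $d$ be a cut. A vertex $v$ is \emph{free} if $d_v=m$. If $v$ is not free, then $(d_v+1,v)$ lies on the diagonal of a unique window, and we let $B_v$ be the set of the first $d_v$ vertices of this window. Let $\Gamma_d$ be the acyclic digraph on $[n]$ with arrows $u\to v$ for $u\in B_v$. The cut is \emph{admissible} if $\Gamma_d$ has no $m$ vertex-disjoint paths which start at free vertices and end in one and the same clique. Paths of length zero are allowed.

Let $x_v$ be the $v$th column of $X$. We define a homomorphism $\varphi_d$ from $S$ to a polynomial ring in $\sum_v d_v$ variables recursively by
\[
\varphi_d(x_v)=z_v\ \text{ if $v$ is free},\qquad
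\varphi_d(x_v)=\sum_{u\in B_v}t_{uv}\,\varphi_d(x_u)\ \text{ otherwise}.
\]
Here the $t_{uv}$ and the entries of the columns $z_v$ are indeterminates. Put $P_d=\ker\varphi_d$.

\begin{Theorem}\label{decomposition}
Let $\Delta$ be closed. The map $d\mapsto P_d$ is a bijection from the admissible cuts onto the minimal primes of $J_\Delta$. Hence
\[
J_\Delta=\bigcap_{d\text{ admissible}}P_d
\]
is the irredundant primary decomposition.
\end{Theorem}

For the proof we examine a generic point one column at a time. Given any prime $P\subset S$, let $L$ be the fraction field of $S/P$, and let $p_v\in L^m$ be the image of $x_v$. Let $L_v\subset L$ be the field generated over $K$ by the entries of $p_1,\dots,p_v$, and put $d_v(P)=\trdeg(L_v/L_{v-1})$. For $A\subset[n]$ we write $\langle A\rangle$ for the span of the $p_a$ with $a\in A$. We call $A$ independent if these vectors are linearly independent.

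\begin{Lemma}\label{sweep}
Let $P$ be a prime of $S$ and $d=d(P)$.
\begin{enumerate}
\item[(a)] $\height P=|\Phi(d)|$.
\item[(b)] If $p_v$ lies in an $s$-dimensional subspace defined over $L_{v-1}$, then $d_v\leq s$.
\item[(c)] If $a_1<\dots<a_j$ and no cell $(i,a_i)$ lies in $\Phi(d)$, then $\{a_1,\dots,a_j\}$ is independent.
\end{enumerate}
\end{Lemma}

\begin{proof}
Part (a) holds since $\dim S/P=\sum_v d_v$. In (b), the field $L_v$ is contained in the field generated over $L_{v-1}$ by $s$ coefficients. For (c), note that $p_{a_i}\in\langle a_1,\dots,a_{i-1}\rangle$ would give $d_{a_i}<i$ by (b).
\end{proof}

\begin{proof}[Proof of Theorem \ref{decomposition}]
Let $d$ be a cut. We have $\varphi_d(X)=ZM$, where $Z$ has the columns $z_v$, and $M_{uv}$ is the sum of the monomials in $t$ of all paths from the free vertex $u$ to $v$. The maximal minors of $Z$ are linearly independent over $K[t]$. By the Cauchy--Binet formula, $\varphi_d(\mu_F)=0$ if and only if all $m$-minors of $M_F$ vanish. By Lindstr\"om's lemma \cite{Lin}, such a minor is a signed sum of the monomials of the vertex-disjoint path systems with the given endpoints. Different systems have different monomials. Hence $J_\Delta\subset P_d$ if and only if $d$ is admissible.

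Next we show by induction on $v$ that, for the prime $P_d$, the field $L_v$ is generated by the $z_w$ and $t_{uw}$ with $w\leq v$. This is clear if $v$ is free. Otherwise, the induction hypothesis gives $d_u(P_d)=d_u$ for $u<v$. The window defining $B_v$ has only one cell in $\Phi(d)$, so $B_v$ is independent by Lemma \ref{sweep}(c). Cramer's rule now gives $t_{uv}\in L_v$, as required. Thus $d(P_d)=d$ and $\height P_d=N$. So distinct admissible cuts give distinct minimal primes.

Conversely, let $P$ be a minimal prime and $d=d(P)$. Every window $\{a_1<\dots<a_m\}$ is dependent. Let $j$ be least with $p_{a_j}\in\langle a_1,\dots,a_{j-1}\rangle$. Then $(j,a_j)\in\Phi(d)$ by Lemma \ref{sweep}(b). By Lemma \ref{disjoint} this defines an injection from the windows to $\Phi(d)$. Both sets have $N$ elements, so it is a bijection. Therefore $d$ is a cut, and for every window $\{a_1<\dots<a_m\}$,
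\begin{equation}\label{first}
(j,a_j)\in\Phi(d)\quad\Longrightarrow\quad p_{a_j}\in\langle a_1,\dots,a_{j-1}\rangle .
\end{equation}
In particular $p_v\in\langle B_v\rangle$ for each vertex $v$ which is not free. So $S\to L$ factors through $\varphi_d$, that is, $P_d\subset P$. The heights agree, hence $P=P_d$ and $d$ is admissible.
\end{proof}

\begin{Example}
The closed complex with facets $124$, $345$, $467$ has three cuts:
\[
(3,3,3,2,2,3,2),\qquad (3,3,3,1,3,3,2),\qquad (3,3,3,0,3,3,3).
\]
The second is not admissible, because the paths $1$, $2$ and $3\to4$ end in the clique $124$. The other two are admissible. They give the variety of three concurrent lines and the linear space $x_4=0$.
\end{Example}

\section{Primality of closed determinantal facet ideals}

The main result of this section confirms the conjecture of \cite{EHHM}.

\begin{Theorem}\label{conjecture}
Let $\Delta$ be closed and let $K$ be any field. Then $J_\Delta$ is prime if and only if $\Delta$ satisfies \eqref{I}.
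\end{Theorem}

We shall use the next lemma twice.

\begin{Lemma}\label{key}
Assume \eqref{I}. Let $P\supset J_\Delta$ be a prime, $d=d(P)$, and $v$ a vertex with $d_u=d^0_u$ for all $u<v$. Put $s=d_v$. Suppose that there are windows $W_{s+1},\dots,W_m$ of pairwise distinct cliques such that $v$ is the $j$th vertex of $W_j$ and $p_v\in\langle C_j\rangle$, where $C_j=W_j\cap[v-1]$. Then $s\geq m-1$.
\end{Lemma}

\begin{proof}
By \eqref{I} for $t=2$, a facet having $m-1$ vertices in a clique is contained in that clique. We first claim that every dependent set $A\subset[v-1]$ with $|A|\leq m$ is a facet.

We use induction on $u=\max A$. By induction $A'=A\setminus\{u\}$ is independent, so $p_u\in\langle A'\rangle$. Since $d_u=d_u^0\geq m-1$, Lemma \ref{sweep}(b) gives $|A'|=d_u=m-1$. So $u$ is the last vertex of a window $B\cup\{u\}$ of some clique $H$. The set $B$ is independent by induction, hence $p_u\in\langle A'\rangle\cap\langle B\rangle$. This intersection is defined over $L_{u-1}$, and therefore $\langle A'\rangle=\langle B\rangle$ by Lemma \ref{sweep}(b). For $a\in A'\setminus B$, the dependent set $B\cup\{a\}$ is a facet by induction, so $a\in H$. Thus $A\subset H$, and the claim follows.

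Now suppose that $t=m-s\geq2$. Lemma \ref{sweep}(b), applied to $\langle C_{s+1}\rangle\cap\langle C_j\rangle$, gives $\langle C_{s+1}\rangle\subset\langle C_j\rangle$. If $a\in C_{s+1}\setminus C_j$, then $C_j\cup\{a\}$ is dependent. By the claim it is a facet, and so $a$ lies in the clique of $W_j$. Hence the $m-t+1$ vertices of $C_{s+1}\cup\{v\}$ lie in $t$ distinct cliques. This contradicts \eqref{I}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{conjecture}]
Assume \eqref{I}, let $P$ be a minimal prime, and put $d=d(P)$. By Theorem \ref{decomposition} it is enough to show that $d=d^0$.

We first show that different windows of a clique $\{a_1<a_2<\cdots\}$ meet $\Phi(d)$ in different columns. Let the $k$th window meet $\Phi(d)$ in column $a_{c(k)}$. Consider the facet $\{a_k,\dots,a_{k+m}\}\setminus\{a_{c(k)}\}$. Its diagonal follows the $k$th window to the left of $a_{c(k)}$, and the $(k+1)$st window to the right. If $c(k+1)\leq c(k)$, this diagonal avoids $\Phi(d)$, and the facet is independent by Lemma \ref{sweep}(c). This is impossible, so $c$ is strictly increasing.

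If $d\neq d^0$, there is a least $v$ with $d_v\leq m-2$. To the left of $v$, all cells of $\Phi(d)$ lie in row $m$. Since $d$ is a cut, $d_u=d_u^0$ for $u<v$. The windows through the cells $(j,v)$ with $j>d_v$ belong to distinct cliques by the previous paragraph. In view of \eqref{first}, this contradicts Lemma \ref{key}.

The converse is \cite[Theorem 2.2]{EHHM}; here is a proof by means of cuts. Suppose that $t\geq2$ cliques contain a set $C$ with $|C|=m-t+1\geq1$, and let $v=\max C$. In each of them choose a facet containing $C$. The positions of $v$ in these facets are at least $|C|$, and they are distinct by Lemma \ref{disjoint}. So the cells $(|C|,v),\dots,(m,v)$ lie on windows, one from each of the $t$ cliques. Together with the last cells of all other windows they define a cut $d\neq d^0$.

The window through $(|C|,v)$ is the first window of its clique, since a preceding one would pass through $(|C|+1,v)$. Hence $B_v=C\setminus\{v\}$. It follows that in each $\varphi_d(X_{H_i})$ there are $h_i$ columns which are combinations of earlier ones. The same is true for $d^0$. So both cuts are admissible, and $J_\Delta$ is not prime.
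\end{proof}

We turn to the singularities of these domains. The passage to leading coefficients in the next proof is inspired by Knutson \cite{Kn}, whose method was applied to facet ideals in \cite{BSV}.

\begin{Theorem}\label{Fregular}
Let $K$ be algebraically closed, and let $\Delta$ be a closed complex satisfying \eqref{I}. Then $S/J_\Delta$ is strongly $F$-regular if $K$ has characteristic $p>0$, and has rational singularities if $K$ has characteristic $0$. In particular, it is normal.
\end{Theorem}

\begin{proof}
Strongly $F$-regular rings are $F$-rational, and rings of $F$-rational type have rational singularities \cite{Sm}. So we may assume that $p>0$. Write $J=J_\Delta$, and suppose that the domain $S/J$ is not strongly $F$-regular. Its big test ideal is then nonzero and proper. Let $Q/J$ be one of its minimal primes. Such a prime is uniformly $F$-compatible, which gives $J^{[p]}:J\subset Q^{[p]}:Q$; see \cite{Sch}. The test ideal is stable under the connected group $\mathrm{GL}_m(K)$ of row operations, and hence so is $Q$.

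We shall show that $d=d(Q)$ equals $d^0$. Then $\height Q=N$, contrary to $Q\supsetneq J$. Assume that $d_u=d^0_u$ for $u<v$. Put $S'=K[X_{[v]}]$ and $Q'=Q\cap S'$. For a facet $F$, let $\nu_F$ be the minor with columns $F\cap[v]$ and the first $|F\cap[v]|$ rows. The empty minor is $1$.

\emph{Step 1.} Let $g=\prod_F\mu_F^{e_F}$ have $(p-1)h_i$ factors from each clique $H_i$. Let $x^\alpha$ be the part of the product of their diagonal terms which lies in the columns after $v$. Assume that all exponents of $x^\alpha$ are less than $p$. We claim that
\begin{equation}\label{elim}
g'=\prod_F\nu_F^{e_F}\in Q'^{[p]}:Q'.
\end{equation}
Let $J_i$ be the ideal of maximal minors of $X_{H_i}$. It is prime of height $h_i$, and $J_i^{[p]}$ is primary. Localizing at $J_i$ gives $J_i^{(p-1)h_i+1}\subset J_i^{[p]}$. Hence $g\in J^{[p]}:J$, and $gq\in Q^{[p]}$ for all $q\in Q'$.

View $g$ as a polynomial over $S'$ in the remaining variables. It is homogeneous, and its leading term for the lexicographic order with $x_{mn}>\dots>x_{1n}>x_{m,n-1}>\cdots$ is $g'x^\alpha$. Every polynomial has a unique expansion $\sum_\beta c_\beta^px^\beta$ in which all exponents of the $x^\beta$ are less than $p$. It lies in $Q^{[p]}$ if and only if all $c_\beta$ lie in $Q$. In the expansion of $gq$, consider the terms for which $\beta$ agrees with $\alpha$ in the columns after $v$. By homogeneity their sum is $g'qx^\alpha$. So the coefficients in the expansion of $g'q$ lie in $Q\cap S'$. This proves \eqref{elim}.

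\emph{Step 2.} By Lemma \ref{sweep}(c), any set of fewer than $m$ columns before $v$ is independent. Since $Q$ is stable under row operations, no minor of size less than $m$ on such columns lies in $Q$. Thus the windows $W$ with $\nu_W\in Q'$ are those contained in $[v-1]$, together with certain windows $W_j$, $j\in T\subset[m]$, where $v$ is the $j$th vertex of $W_j$.

Order the variables by columns, and within a column by rows. The last variables of these $\nu_W$ are distinct by Lemma \ref{disjoint}. The derivative of each $\nu_W$ by its last variable is a minor outside $Q$. This gives a triangular Jacobian matrix which is invertible in $S'_{Q'}$. So these $\nu_W$ are part of a regular system of parameters $y_1,\dots,y_c$ of $S'_{Q'}$. In this local ring
\begin{equation}\label{colon}
Q'^{[p]}:Q'=(y_1^p,\dots,y_c^p,(y_1\cdots y_c)^{p-1}).
\end{equation}
Apply \eqref{elim} to $g=\prod_W\mu_W^{p-1}$, the product over all windows. By \eqref{colon}, the $\nu_W\in Q'$ form the whole system of parameters. Comparing heights, we get $d_v=m-|T|$.

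For $j\in T$, stability under row operations gives $p_v\in\langle W_j\cap[v-1]\rangle$, and so $d_v<j$. Consequently $T=\{d_v+1,\dots,m\}$.

\emph{Step 3.} Suppose that $W_j$ and $W_{j'}$, with $j<j'$ in $T$, belong to one clique. Then $W_j$ is immediately preceded in this clique by a window $W$, and $v\in W$. The facet $F=(W\cup W_j)\setminus\{v\}$ has the same diagonal cells as $W_j$ after column $v$. Moreover $\nu_F\notin Q$, because $F\cap[v]$ consists of $j<m$ vertices before $v$. In $g$, replace one factor $\mu_{W_j}$ by $\mu_F$. By \eqref{elim}, the ideal \eqref{colon} then contains $(y_1\cdots y_c)^{p-1}/\nu_{W_j}$, which is false.

So Lemma \ref{key} applies and gives $T\subset\{m\}$. As $m\in T$ exactly when a window ends at $v$, we obtain $d_v=d_v^0$.
\end{proof}

\section{Prime determinantal facet ideals of arbitrary complexes}

From now on $K$ is algebraically closed and $\Delta$ need not be closed. For a vertex $v$ and a set $A\subset[r]$ put
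\[
A_v=\{i: v\in H_i\},\qquad
e(A)=\sum_{i\in A}|H_i|-\Bigl|\bigcup_{i\in A}H_i\Bigr|=\sum_v\max(|A\cap A_v|-1,\,0).
\]

\begin{Theorem}\label{density}
Let $\delta\geq2$ be such that every vertex lies in at most $\delta$ cliques.
\begin{enumerate}
\item[(a)] If $J_\Delta$ is prime, then $e(A)<(m-1)(|A|-1)$ whenever $|A|\geq2$.
\item[(b)] If $e(A)<(m-\delta+1)(|A|-1)$ whenever $|A|\geq2$, then $J_\Delta$ is prime.
\end{enumerate}
\end{Theorem}

For $\delta=2$ this characterizes primality. In particular it decides which of the graphs $G_\Delta$ of \cite[Section 3]{EHHM} give prime ideals. The set-theoretic side of the case $\delta=2$ has close precedents. Liwski \cite{Liw} decomposes the zero set when $\Delta$ comes from a paving matroid, and the incidence variety used below is then a relative of the picture spaces of \cite{Ma,DMR}.

Call a list of $m$-sets \emph{sparse} if any $k\geq1$ of its members cover at least $k+m-1$ vertices. A sparse list is \emph{tight} if equality holds for the whole list. The windows of one clique form a tight list. The next lemma is a version of Whiteley's theorem on liftings of generic pictures \cite{Wh}.

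\begin{Lemma}\label{hall}
Let $F_1,\dots,F_s\subset U$ be sparse. There is a matrix in $K^{m\times U}$ of rank $m-1$ at which the differentials of $\mu_{F_1},\dots,\mu_{F_s}$ are linearly independent.
\end{Lemma}

\begin{proof}
Let $\Omega$ be a general matrix with $|U|-m+1$ rows and column set $U$, subject to row $j$ being supported on $F_j$ for $j\leq s$. By Hall's marriage theorem all maximal minors of $\Omega$ are nonzero. Take the matrix whose first $m-1$ rows are a basis of $\ker\Omega$ and whose last row is zero. Any $m-1$ of its columns are independent. Thus row $j$ of $\Omega$ is, up to a scalar, the only relation among the columns $F_j$. The differential of $\mu_{F_j}$ is given by the cofactors of the last row, which form such a relation. So it is a nonzero multiple of row $j$ of $\Omega$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{density}]
(a) For $U\subset[n]$, the prime ideal $J_\Delta\cap K[X_U]$ is generated by the minors of the facets in $U$, as one sees by setting the other columns to zero. Let $U$ be the union of a tight list of facets. By Lemma \ref{hall} this prime has height at least $|U|-m+1$. So it equals the ideal of all maximal minors of $X_U$. Hence the union of a tight list of facets is complete.

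If two cliques $H\neq H'$ contained a common $(m-1)$-set $B$, the facets $B\cup\{a\}$ with $a\in(H\cup H')\setminus B$ would form a tight list. This is impossible, and so each facet lies in only one clique.

Suppose that the list of all windows has a nonsparse sublist, and take a minimal one. Deleting one member gives a tight list with the same union. So all its members are windows of one clique, a contradiction. Hence, for $|A|\geq2$, the windows of the cliques in $A$ form a sparse list which is not tight. This means
\begin{equation}\label{count}
\Bigl|\bigcup_{i\in A}H_i\Bigr|\geq m+\sum_{i\in A}h_i ,
\end{equation}
which is the required inequality.

(b) The zero set $V(J_\Delta)$ is the image of
\[
Y=\{(\lambda,X)\in(\mathbb P^{m-1})^r\times K^{m\times n}:\ \lambda_i(x_v)=0\text{ for }v\in H_i\},
\]
where the $\lambda_i$ are nonzero linear forms up to scalars. Counting equations, every component of $Y$ has dimension at least $mn-N$. Stratify $(\mathbb P^{m-1})^r$ by the ranks of all subfamilies of $\lambda$. On a stratum $T$ put $k_v=|A_v|-\rank(\lambda_i: i\in A_v)$. The preimage of $T$ has dimension
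\[
mn-N+\sum_vk_v-\codim T .
\]

List the elements of $[r]$ in blocks as follows. Begin a block with any unlisted index. As long as possible, append an unlisted $j$ such that, for some $v\in H_j$, the form $\lambda_j$ lies in the span of the already listed $\lambda_i$ with $i\in A_v$. Then begin a new block. Let $E_1,\dots,E_b$ be the blocks.

Each appended $\lambda_j$ lies in a projective space of dimension at most $\delta-2$ determined by its predecessors. Hence $\codim T\geq(m-\delta+1)(r-b)$. On the other hand, every block meeting $A_v$ increases the rank of the listed forms indexed by $A_v$. Hence $\sum_vk_v\leq\sum_je(E_j)$. If some $k_v$ is positive, then some block has at least two elements, and the hypothesis gives
\[
\sum_vk_v<(m-\delta+1)(r-b)\leq\codim T .
\]
So every component of $Y$ meets the part over the open set where all $k_v$ vanish. This part is a vector bundle. Therefore $Y$ and $V(J_\Delta)$ are irreducible, and $\dim V(J_\Delta)\leq mn-N$.

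Let $J_i$ be the ideal of maximal minors of $X_{H_i}$. The ring $S/J_1\otimes_K\dots\otimes_KS/J_r$ is Cohen--Macaulay of dimension $rmn-N$, and $S/J_\Delta$ is its quotient by $(r-1)mn$ linear forms. It follows that these form a regular sequence. So $J_\Delta$ has height $N$ and no embedded primes.

Finally, take $k$ windows and let $A$ index the cliques they come from. They cover at least $k+(m-1)|A|-e(A)\geq k+m-1$ vertices. By Lemma \ref{hall}, the Jacobian of $J_\Delta$ has rank $N$ at some point of $V(J_\Delta)$. So $S/J_\Delta$ is generically reduced, and hence a domain.
\end{proof}

If no vertex lies in three cliques, let $G_\Delta$ be the multigraph on $[r]$ with $|H_i\cap H_j|$ edges between $i$ and $j$. Then $e(A)$ is the number of edges spanned by $A$.

\begin{Corollary}\label{three}
Let $m=3$. Then $J_\Delta$ is prime if and only if no vertex lies in three cliques and any $k\geq2$ vertices of $G_\Delta$ span at most $2k-3$ edges.
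\end{Corollary}

\begin{proof}
By Theorem \ref{density} we only have to exclude that $J_\Delta$ is prime while some vertex $v$ lies in three cliques. In that case two cliques share at most one vertex. Choose facets $\{v,a_i,b_i\}$, $i=1,2,3$, in the three cliques. Passing to the induced complex, we may assume that there are only these seven vertices. By \eqref{count} there is at most one further facet, and after renaming we may take it to be $\{a_1,a_2,a_3\}$.

Let $g$ be the determinant of the three cross products $x_{a_i}\times x_{b_i}$. Then $x_{1v}g\in J_\Delta$ by Cramer's rule, and $x_{1v}\notin J_\Delta$. However, $g=\pm1$ at the point of $V(J_\Delta)$ given by
\[
x_v=0,\quad (x_{a_1},x_{a_2},x_{a_3})=(e_1,e_2,e_1+e_2),\quad (x_{b_1},x_{b_2},x_{b_3})=(e_3,e_3,e_1),
\]
where $e_1,e_2,e_3$ is the standard basis. So $J_\Delta$ is not prime.
\end{proof}

\begin{Example}
For the facets $123$, $145$, $356$, $246$, the graph $G_\Delta$ is $K_4$, which has $6>2\cdot4-3$ edges. This explains the failure of primality found by computer in \cite{EHHM}.
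\end{Example}

\section{Dependence on the characteristic and complexity}

Let $\Dc$ be a family of $q$ nonempty subsets of a set $E$ with $e$ elements, and let $\ell\geq e$. We denote by $\eta=\eta_K(\Dc,\ell)$ the codimension of
\[
V(\Dc)=\{Y\in K^{\ell\times E}:\ \text{the columns of $Y_D$ are dependent for all }D\in\Dc\}.
\]
It is the height of a determinantal hypergraph ideal in the sense of \cite{MR}.

We assume that $\Dc$ contains $\{a\}$, $\{b\}$ and $\{a,b\}$ for two distinct elements $a,b$. This can always be arranged by adjoining two new elements, which adds $2\ell$ to $\eta$. We also assume that $\ell\geq qe$.

Given an integer $h\geq0$, put
\[
k=\ell+h+1,\qquad R=k\ell+h,\qquad m=(R-1)k+\ell .
\]
Choose a list $D_1,\dots,D_R$ of members of $\Dc$ in which each member occurs at least $ke$ times. Take pairwise disjoint new sets $O_i$ and $Z_i$, $i\in[R]$, with $|O_i|=k$ and $|Z_i|=\ell-|D_i|$. Put $O=O_1\cup\dots\cup O_R$. Let $\Delta(\Dc,\ell,h)$ be the complex with the $R$ facets
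\[
F_i=(O\setminus O_i)\cup D_i\cup Z_i .
\]
Each facet has $m$ elements, and the complex does not depend on $K$.

\begin{Theorem}\label{reduction}
Let $\Delta=\Delta(\Dc,\ell,h)$.
\begin{enumerate}
\item[(a)] If $\eta>h$, then $J_\Delta$ is a prime complete intersection.
\item[(b)] If $\eta=h$, then $J_\Delta$ is a complete intersection which is not radical.
\item[(c)] If $\eta<h$, then $J_\Delta$ is neither radical nor Cohen--Macaulay.
\end{enumerate}
\end{Theorem}

Put $C=O\cup E$ and $G_i=F_i\setminus Z_i$. Let $V_0$ be the open subset of $V=V(J_\Delta)$ on which each $X_{G_i}$ has independent columns. The theorem rests on the following estimate.

\begin{Lemma}\label{estimate}
The set $V\setminus V_0$ has codimension at least $\min(R+1,\,k\ell+\eta)$ in $K^{m\times n}$.
\end{Lemma}

\begin{proof}
Write $\kappa=k+\eps$ for the dimension of $\ker X_C$. Since $|C|-m=k+e-\ell>0$, we have $\eps\geq e-\ell$. The matrices $X_C$ with a given $\eps$ have codimension $(k+\eps)(\eps+\ell-e)$.

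Let the rows of the $\kappa\times C$-matrix $y$ be a basis of $\ker X_C$. The matrices $X_C$ with given $\kappa$, and the matrices $y$ of rank $\kappa$, are both homogeneous bundles over the Grassmannian of $\kappa$-planes in $K^C$. So the codimension of any further condition on $\ker X_C$ can be computed in terms of $y$. The columns of $X_{G_i}$ are dependent if and only if
\begin{equation}\label{gale}
\rank y_{O_i\cup(E\setminus D_i)}<\kappa .
\end{equation}
Call $D\in\Dc$ \emph{forced} if $\rank y_{E\setminus D}<\eps$. If $D_i$ is forced, then \eqref{gale} holds. If not, then for fixed $y_E$ it is a proper closed condition on the block $y_{O_i}$.

Stratify $V\setminus V_0$ by $\eps$, by the ranks of all column submatrices of $y_E$, and by the set of indices satisfying \eqref{gale}. Fix a stratum, and let $c$ be its codimension. Let $g\geq1$ be the number of indices satisfying \eqref{gale}, and $f\leq g$ the number of indices for which $D_i$ is forced. Let $\gamma$ be the codimension of the rank conditions on $y_E$.

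There are $g-f$ proper conditions on disjoint blocks $y_{O_i}$. For each of the $R-g$ remaining indices, $\mu_{F_i}=0$ is a proper condition on the block $X_{Z_i}$. Therefore
\begin{equation}\label{bound}
c\geq(k+\eps)(\eps+\ell-e)+\gamma+R-f .
\end{equation}
Note that $R<k(\ell+1)$. We distinguish three cases.

\emph{No member of $\Dc$ is forced.} Then \eqref{bound} gives $c>R$ unless $\eps=e-\ell$. In that case $\kappa<k$, and \eqref{gale} implies $\rank y_{O_i}<\kappa$, a condition of codimension at least $2$. So $c\geq2g+R-g>R$.

\emph{Some but not all members are forced.} Then $\eps\geq1$ and $R-f\geq ke$. So $c\geq k(1+\ell-e)+ke=k(\ell+1)>R$.

\emph{All members are forced.} Since $\{a\}$ is forced, $\rho=\rank y_E$ is at most $\eps$. The matrices $y_E$ of rank $\rho$ have codimension $(\kappa-\rho)(e-\rho)\geq k(e-\rho)$. If $\rho<\eps$, then \eqref{bound} gives $c\geq k(\ell+\eps-\rho)>R$.

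It remains to treat $\rho=\eps$. Let $\Sigma$ be the set of $\eps$-dimensional subspaces of $K^E$ which contain, for every $D\in\Dc$, a nonzero vector supported on $D$. Let $\sigma$ be its codimension in the Grassmannian. As every $D$ is forced, the row space of $y_E$ belongs to $\Sigma$. Hence $\gamma\geq k(e-\eps)+\sigma$, and
\[
c\geq k\ell+\eps(\eps+\ell-e)+\sigma .
\]
The $\ell\times E$-matrices with kernel in $\Sigma$ lie in $V(\Dc)$ and have codimension $\eps(\eps+\ell-e)+\sigma$. So $c\geq k\ell+\eta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{reduction}]
If $X_{G_i}$ has independent columns, then after row operations $\mu_{F_i}$ is a generic determinant of size $|Z_i|\geq1$ in the block $X_{Z_i}$. Thus $V_0$ is a Zariski locally trivial bundle over a nonempty open subset of $K^{m\times C}$, and its fibre is a product of $R$ irreducible hypersurfaces. So $V_0$ is irreducible of codimension $R$, and the Jacobian of the $\mu_{F_i}$ has rank $R$ at its general point. Since $V_0$ is open in $V$, its closure is a component of $V$.

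Every component of $V$ has codimension at most $R$. If $\eta\geq h$, Lemma \ref{estimate} therefore shows that $J_\Delta$ is a complete intersection. If $\eta>h$, it also shows that $V_0$ is dense in $V$. Then $J_\Delta$ is prime, which proves (a).

Now let $\eta\leq h$. Let $W$ be the set of matrices $X$ for which $X_O$ has rank $m-\ell=|O|-k$ and the image of $X_E$ in $K^m/\operatorname{im}X_O\cong K^\ell$ lies in $V(\Dc)$. Then $\codim W=k\ell+\eta\leq R$. On $W$ we have $\rank X_{G_i}<m-\ell+|D_i|=|G_i|$, so $W\subset V$. By Lemma \ref{estimate}, a component $W_0$ of $\overline W$ of largest dimension is a component of $V$.

If $D_i=\{a,b\}$, then $X_{F_i}$ has rank at most $m-\ell+|Z_i|=m-2$ on $W$, and so the differential of $\mu_{F_i}$ vanishes there. Hence along $W_0$ the Jacobian has rank at most
\[
R-ke<k\ell\leq\codim W_0 .
\]
So $J_\Delta$ is not radical. If $\eta<h$, the components $\overline{V_0}$ and $W_0$ have different dimensions, and $J_\Delta$ is not Cohen--Macaulay.
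\end{proof}

It is well known that individual matroid strata of $V(J_\Delta)$ may be very singular or depend on the field; see \cite{CGMM}. This alone says nothing about primality, because degenerate configurations may form additional components over every field. Theorem \ref{reduction} removes this difficulty.

\begin{Corollary}\label{char}
There is a pure simplicial complex $\Delta$ such that $J_\Delta$ is a prime complete intersection if $\operatorname{char}K\neq2$, and is neither radical nor Cohen--Macaulay if $\operatorname{char}K=2$.
\end{Corollary}

\begin{proof}
Let $\Dc_0$ consist of all $4$-subsets of $[7]$ and the lines
\[
124,\quad135,\quad236,\quad347,\quad257,\quad167,\quad456
\]
of the Fano plane, and let $\ell\geq7$. Every matrix in $V(\Dc_0)$ has rank at most $3$. Those of rank at most $2$ form a set of dimension $2\ell+10<3\ell+5$.

For rank $3$ we may assume that the columns $1,2,3$ are independent, since the automorphism group of the Fano plane is transitive on noncollinear triples. These columns contribute $3\ell$ parameters. In terms of them, the other four columns have coordinates
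\[
(\alpha_1,\alpha_2,0),\quad(\beta_1,0,\beta_3),\quad(0,\gamma_2,\gamma_3),\quad(z_1,z_2,z_3),
\]
and the remaining conditions are
\[
\alpha_1z_2=\alpha_2z_1,\quad\beta_1z_3=\beta_3z_1,\quad\gamma_2z_3=\gamma_3z_2,\quad
\alpha_1\beta_3\gamma_2+\alpha_2\beta_1\gamma_3=0 .
\]
If one or two of the $z_i$ vanish, the first three equations leave five parameters. If all vanish, the last equation leaves five. If none vanishes, then $\alpha_i=\alpha z_i$, $\beta_i=\beta z_i$ and $\gamma_i=\gamma z_i$ for scalars $\alpha,\beta,\gamma$, and the last equation becomes $2\alpha\beta\gamma=0$. This leaves six parameters in characteristic $2$ and five otherwise. Hence $\eta_K(\Dc_0,\ell)$ is $4\ell-6$ in characteristic $2$ and $4\ell-5$ otherwise.

Let $\Dc$ consist of two disjoint copies of $\Dc_0$ and the sets $\{a\},\{b\},\{a,b\}$ on two new elements. Take $\ell=qe$. Then $\eta=10\ell-12$ in characteristic $2$ and $\eta=10\ell-10$ otherwise. Apply Theorem \ref{reduction} with $h=10\ell-11$.
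\end{proof}

\begin{Corollary}\label{hard}
Fix $K$. Given the list of facets of a pure simplicial complex $\Delta$, it is coNP-hard to decide whether $J_\Delta$ is prime, whether it is radical, and whether it is Cohen--Macaulay.
\end{Corollary}

\begin{proof}
Let $G$ be a graph with vertex cover number $\tau$, and let $0\leq t\leq|V(G)|$. It is NP-hard to decide whether $\tau\leq t$; see \cite{Ka}. Let $\Dc$ consist of the edges of $G$ and the sets $\{a\},\{b\},\{a,b\}$ on two new elements. Put $\ell=qe^2$ and $h=\ell(t+2)+1$.

Setting to zero the columns $a$, $b$ and those of a minimum vertex cover shows that $\eta\leq\ell(\tau+2)$. Conversely, for a matrix in $V(\Dc)$, the complement of a maximal independent set of columns meets every member of $\Dc$. So the matrix has rank at most $e-\tau-2$, and
\[
\eta\geq(\tau+2)(\ell-e+\tau+2)\geq\ell(\tau+2)-e^2 .
\]
Since $\ell\geq3e^2$, we get $\eta<h$ if $\tau\leq t$, and $\eta>h$ if $\tau>t$. The complex $\Delta(\Dc,\ell,h)$ can be written down in polynomial time, and Theorem \ref{reduction} completes the proof.
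\end{proof}

The complex in Corollary \ref{char} is very large, and in Corollary \ref{hard} the number $m$ is part of the input. By Corollary \ref{three}, primality does not depend on the characteristic for $m=3$. We do not know the least $m$ for which it does.

\end{document}
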